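\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{op}[theorem]{Open Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fdim}{dim_F}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}

\title{Fourier dimension of the graph of the Weierstrass function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the graph of the Weierstrass function $\sum_{n\ge0} b^{-nH}\cos(2\pi b^nx)$, with $b\ge2$ an integer, has Fourier dimension exactly $2H$ when $H\le(\sqrt{41}-5)/4=0.3507\ldots$. For every $H\in(0,1)$, we show that its Fourier dimension lies between $\min\{2H,\frac{2-H}{2+H}\}$ and $\min\{2H,1\}$. The cosine may be replaced by any real analytic periodic function for which the sum is not analytic. When independent random phases are inserted, we show that the Fourier dimension is almost surely $\min\{2H,1\}$ for all $H\in(0,1)$ and all real $b>1$. Thus the value $1$, known for fractional Brownian motion, persists when $H\ge1/2$ and fails when $H<1/2$. The proof of the deterministic result combines an entropy inequality with estimates for twisted transfer operators.
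\end{abstract}

\maketitle

\section{Introduction}

The Weierstrass function is the standard deterministic counterpart of fractional Brownian motion (fBm). Given $b>1$, $H\in(0,1)$ and a real analytic $1$-periodic function $\phi:\R\to\R$, put
\begin{equation}\label{E:W}
W(x)=\sum_{n=0}^\infty\lambda^n\phi(b^nx),\qquad \lambda=b^{-H}.
\end{equation}
The classical case is $\phi(x)=\cos(2\pi x)$. We also consider
\begin{equation}\label{E:Wtheta}
W_\theta(x)=\sum_{n=0}^\infty\lambda^n\cos\big(2\pi(b^nx+\theta_n)\big).
\end{equation}
These functions are H\"older continuous with exponent $H$. We write $\G(f)=\{(x,f(x)):0\le x\le1\}$ for the graph of a function $f$.

The graph of fBm with Hurst index $H$ has Hausdorff dimension $2-H$, and much work has gone into proving the same for Weierstrass functions. Hunt \cite{Hun} did so for $W_\theta$ with independent uniform phases. For the classical function with integer $b$, Bara\'nski, B\'ar\'any and Romanowska \cite{BBR} treated $\lambda$ close to $1$ and Shen \cite{She} treated all $\lambda$, building on work of Ledrappier \cite{Led} and Tsujii \cite{Tsu1}. Ren and Shen \cite{RS} proved that, for integer $b$, either $W$ is real analytic or $\G(W)$ has Hausdorff dimension $2-H$. See \cite{LPTX} for a version in finite smoothness.

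This paper concerns the Fourier dimension. Let $e(t)=e^{2\pi it}$ and $\widehat\mu(\zeta)=\int e(-\zeta\cdot z)\,d\mu(z)$. The \emph{Fourier dimension} $\Fdim E$ of a Borel set $E\subset\R^2$ is the supremum of those $s\in[0,2]$ for which some probability measure $\mu$ on $E$ satisfies $|\widehat\mu(\zeta)|\lesssim|\zeta|^{-s/2}$. Here $A\lesssim B$ means $A\le CB$ with a constant $C$ that may depend on fixed parameters such as $b,H,\phi,\eps$.

In response to a question of Kahane, Fraser, Orponen and Sahlsten \cite{FOS} proved that
\begin{equation}\label{E:FOS}
\Fdim\G(f)\le1\quad\text{for every continuous }f:[0,1]\to\R,
\end{equation}
and conjectured equality for fBm. The conjecture was proved by Fraser and Sahlsten \cite{FS} for $H=1/2$, by Lai and Lee \cite{LL} for $H>1/2$, and by Lee and Tindel \cite{LT} for $H<1/2$.

All of these proofs estimate moments, and so depend on randomness. For fractals defined by a dynamical system, power Fourier decay is known in many cases; see for instance \cite{JS,BD}, Leclerc's work on H\"older phases \cite{Lec}, and the work of Leclerc and Ren on analytic skew products \cite{LR}. The exponents are usually small or not explicit, and they are far from the available upper bounds \cite{Fra}. We know of no earlier work that determines the Fourier dimension of a Weierstrass graph for any choice of parameters.

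\subsection{Main results and contributions}
Our main theorem involves no randomness and no exceptional parameters.

\begin{theorem}\label{th:main}
Let $b\ge2$ be an integer, let $H\in(0,1)$, and suppose that the function $W$ in \eqref{E:W} is not real analytic. Then
\[
\min\Big\{2H,\frac{2-H}{2+H}\Big\}\le\Fdim\G(W)\le\min\{2H,1\}.
\]
In particular,
\[
\Fdim\G(W)=2H\qquad\text{whenever}\quad 0<H\le H_0:=\frac{\sqrt{41}-5}{4}.
\]
\end{theorem}

For example, the graph of $\sum_n2^{-n}\cos(2\pi8^nx)$ has Hausdorff dimension $5/3$ and Fourier dimension $2/3$. For $H>H_0$ the two bounds do not meet, and we do not determine the value. With random phases we obtain the complete answer.

\begin{theorem}\label{th:random}
Let $b>1$ be real, let $H\in(0,1)$, and let $\theta_0,\theta_1,\dots$ be independent and uniformly distributed on $[0,1]$. Then, almost surely,
\[
\Fdim\G(W_\theta)=\min\{2H,1\}.
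\]
The upper bound holds for every sequence of phases.
\end{theorem}

The Fourier dimension therefore separates Weierstrass graphs from fractional Brownian graphs when $H<1/2$, although the Hausdorff dimension does not.

The estimate behind Theorem \ref{th:main} also gives a van der Corput lemma for the phase $W$, with an exponent that tends to infinity as $H\to0$.

\begin{corollary}\label{cor:vdc}
Under the assumptions of Theorem \ref{th:main}, for every $\rho<\frac{2-H}{2H(2+H)}$,
\[
\Big|\int_Je(\eta W(x))\,dx\Big|\lesssim(1+|\eta|)^{-\rho}
\]
uniformly over $\eta\in\R$ and intervals $J\subset[0,1]$.
\end{corollary}

Interpolating with the trivial bound $|J|$ shows that $W$ is $\rho$-irregular in the sense of Catellier and Gubinelli \cite{CG} for every $\rho<\frac{2-H}{4H(2+H)}$. This gives explicit $\rho$-irregular paths with $\rho$ arbitrarily large. Such paths are usually obtained from random processes or by genericity \cite{CG,GG}.

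\subsection{Overview and novelty of the proof}
Section \ref{S:pre} proves the upper bound $2H$. On the graph, the smooth function $y$ coincides with a lacunary series in $x$. Testing this identity against $e(-b^nx)$ forces every measure on the graph to have a large Fourier coefficient. This obstruction is different from the flatness obstructions in \cite{Fra}.

Theorem \ref{th:random} is proved in Sections \ref{S:sub} and \ref{S:random}. We use Kahane's moment method \cite{Kah} and, as in \cite{Hun}, average over the phases to obtain Bessel functions. The role of local nondeterminism in \cite{LL} is played by a sublevel set estimate: a lacunary family of exponential sums in $2q$ variables can vanish simultaneously only on a set of dimension at most $q$.

In Section \ref{S:det} we reduce Theorem \ref{th:main} to a bound for the Fourier coefficients of $e(\eta W)$, Theorem \ref{th:key}. Its proof occupies the rest of the paper.

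Section \ref{S:ent} shows that the slopes and curvatures associated with the inverse branches of $x\mapsto bx$ cluster as little as possible. This is an optimal form of Tsujii's transversality condition \cite{Tsu1}, valid at every point and for every non-degenerate analytic $\phi$. The proof passes to an invariant measure, for which clustering becomes exact coincidence. It then counts entropy in the manner of Kaufman's projection argument \cite{Kau}. Tangencies of higher order cause no loss, because a multiple zero of an analytic function is a simple zero of one of its derivatives. The corresponding dimension statement for Lebesgue measure is due to Ren \cite{Ren}.

In Section \ref{S:op} we turn these counts into two estimates for twisted transfer operators, using orthogonality arguments of the kind introduced by Tsujii \cite{Tsu1,Tsu2} and Faure \cite{Fau}. The first gains almost $b^{-1/2}$ per step, for a limited number of steps. The second gains almost $b^{-(1-H)/2}$ per step for all the remaining steps. They are combined in Section \ref{S:proof}.

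\subsection{Open problems}

\begin{op}
Is $\Fdim\G(W)=\min\{2H,1\}$ for the classical Weierstrass function with integer $b$ when $H>H_0$?
\end{op}

\begin{op}
Does Theorem \ref{th:main} hold for the classical function when $b$ is not an integer?
\end{op}

A positive answer to the first problem would follow from Theorem \ref{th:key} with $\sigma=1$, that is, from full square-root cancellation. Our proof uses the Cauchy--Schwarz inequality to separate coarse and fine scales, and it does not reach this exponent.

\section{Preliminaries}\label{S:pre}

\subsection{Measures on graphs}
Fix a non-negative $\chi\in C_c^\infty((0,1))$ with integral $1$. For continuous $f$, let $\mu_f$ be the image of $\chi(x)\,dx$ under $x\mapsto(x,f(x))$. Then
\[
|\widehat{\mu_f}(\xi,\eta)|=\Big|\int\chi(x)\,e(\xi x+\eta f(x))\,dx\Big|.
\]
Throughout, we write
\[
\zeta=(\xi,\eta),\qquad Y=(1+|\eta|)^{1/H}.
\]
The number $1/Y$ is the horizontal scale on which $\eta W$ varies by about $1$. Since $Y\ge1+|\eta|$, for all $\alpha,\beta>0$ we have
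\begin{equation}\label{E:combine}
Y^{-\alpha}(1+|\xi|/Y)^{-\beta}\le(Y+|\xi|)^{-\min\{\alpha,\beta\}}\le(1+|\zeta|)^{-\min\{\alpha,\beta\}}.
\end{equation}

\subsection{An obstruction to Fourier decay}

\begin{lemma}\label{lem:obstruction}
Let $f(x)=\sum_ja_je(\nu_jx)$ be real-valued, where $\nu_j\in\R$ and $\sum_j|a_j|<\infty$. Suppose that a probability measure $\mu$ on $\G(f)$ satisfies $|\widehat\mu(\zeta)|\lesssim(1+|\zeta|)^{-s/2}$, where $s>0$. Then, for all $L\in\R$,
\[
\Big|\sum_{\nu_j=L}a_j\Big|\lesssim(1+|L|)^{-s/2}+\sum_{\nu_j\ne L}|a_j|\,(1+|\nu_j-L|)^{-s/2}.
\]
\end{lemma}

\begin{proof}
Take a Schwartz function $g$ with $g(y)=y$ on $f([0,1])$. Then $g(y)=f(x)$ on the support of $\mu$. Integrating both sides against $e(-Lx)\,d\mu(x,y)$ gives
\[
\int\widehat g(\eta)\,\widehat\mu(L,-\eta)\,d\eta=\sum_ja_j\,\widehat\mu(L-\nu_j,0).
\]
The left side is $O((1+|L|)^{-s/2})$, and $\widehat\mu(0)=1$.
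\end{proof}

\begin{lemma}\label{lem:p0}
Under the assumptions of Theorem \ref{th:main}, there is an integer $p_0$, not divisible by $b$, such that
\[
C_0:=\sum_{i=0}^\infty\lambda^{-i}\,\widehat\phi(p_0b^i)\ne0.
\]
\end{lemma}

\begin{proof}
Every non-zero integer has the form $l=pb^n$ with $b\nmid p$ and $n\ge0$, and
\begin{equation}\label{E:What}
\widehat W(pb^n)=\lambda^n\sum_{i=0}^n\lambda^{-i}\,\widehat\phi(pb^i).
\end{equation}
If no $p_0$ exists, then $\widehat W(l)=-\sum_{i\ge1}\lambda^{-i}\widehat\phi(lb^i)$ for all $l\ne0$. As $\widehat\phi$ decays exponentially, so does $\widehat W$. Hence $W$ is real analytic, contrary to assumption.
\end{proof}

\begin{proposition}\label{prop:upper}
The upper bounds in Theorems \ref{th:main} and \ref{th:random} hold.
\end{proposition}

\begin{proof}
By \eqref{E:FOS}, it suffices to show that $s\le2H$ in Lemma \ref{lem:obstruction}.

For $W_\theta$, take $L=b^n$. The coefficient at $L$ has modulus $\lambda^n/2$, and every other frequency is at distance at least $(1-1/b)b^n$ from $L$. Thus $b^{-nH}\lesssim b^{-ns/2}$ for all $n$, so $s\le2H$.

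For $W=\sum_{j\ge0}\sum_{p\in\Z}\lambda^j\widehat\phi(p)e(pb^jx)$, take $L=p_0b^n$. By \eqref{E:What}, the total coefficient at $L$ is $(C_0+o(1))\lambda^n$. We claim that
\[
|pb^j-L|\ge\frac{b^n}{2(1+|p|)}\qquad\text{whenever }pb^j\ne L.
\]
This is clear if $|p|b^j\le b^n/2$. Otherwise $b^j>b^n/(2|p|)$, and the claim holds because $pb^j-L$ is a non-zero multiple of $b^{\min\{j,n\}}$. Lemma \ref{lem:obstruction} now gives, for large $n$,
\[
\lambda^n\lesssim b^{-ns/2}\Big(1+\sum_{j,p}\lambda^j|\widehat\phi(p)|(1+|p|)^{s/2}\Big)\lesssim b^{-ns/2}.
\]
Again $s\le2H$.
\end{proof}

\section{A sublevel set estimate for lacunary exponential sums}\label{S:sub}

In this section $b>1$ is real and $q\ge1$ is an integer. Consider arrays $\omega=(\omega_{k,j})$, where $k\ge0$ and $1\le j\le2q$, of complex numbers of modulus $1$. They form a compact space in the product topology. Set
\[
f_k^\omega(x)=\sum_{j=1}^{2q}\omega_{k,j}\,e(b^kx_j),\qquad x\in\R^{2q}.
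\]

\begin{lemma}\label{lem:zero}
For every $\omega$, the common zero set of the functions $f_k^\omega$, $k\ge0$, has Hausdorff dimension at most $q$.
\end{lemma}

\begin{proof}
Let $M$ be a connected real analytic submanifold of $\R^{2q}$ of dimension $p>q$. We claim that some $f_k^\omega$ is not identically zero on $M$.

Fix $x\in M$. The restrictions of the $2q$ coordinate functionals to the tangent space at $x$ span its dual, so more than $q$ of them are distinct. Hence one of them, say the $j_0$-th, differs from all the others. Choose a tangent vector $v$ with $v_{j_0}\ne v_j$ for all $j\ne j_0$, and a curve $x(t)=x+tv+O(t^2)$ in $M$. If all the $f_k^\omega$ vanish on $M$, then for fixed $t\in\R$ and large $k$,
\[
0=f_k^\omega(x(tb^{-k}))=\sum_j\omega_{k,j}\,e(b^kx_j)\,e\big(tv_j+O(t^2b^{-k})\big).
\]
Passing to a subsequence of $k$, we find numbers $\alpha_j$ of modulus $1$ with $\sum_j\alpha_je(tv_j)=0$ for all $t$. Multiplying by $e(-tv_{j_0})$ and averaging over $t$ gives $\alpha_{j_0}=0$. This contradiction proves the claim.

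The zero set of a non-zero analytic function $f$ on $M$ lies in a countable union of connected analytic submanifolds of dimension $p-1$. Indeed, in a chart, each zero of $f$ satisfies $\partial^\alpha f=0$ and $\nabla\partial^\alpha f\ne0$ for some multi-index $\alpha$. Starting from $M=\R^{2q}$ and applying this $q$ times, we cover the common zero set by countably many submanifolds of dimension $q$.
\end{proof}

We now make this quantitative by a compactness argument, in the spirit of Furstenberg's microsets \cite{Fur}. Let $Q=[-1,1]^{2q}$.

\begin{proposition}\label{prop:sublevel}
For every $s>q$ there is $\delta>0$ with the following property. For all $r\ge0$, $K\ge0$ and $\omega$, the set of $x\in Q$ such that $|f_k^\omega(x)|>\delta$ for at most $r$ indices $k\in\{0,\dots,K-1\}$ has Lebesgue measure at most
\[
C_r(K+1)^r\,b^{(s-2q)K},
\]
where $C_r$ does not depend on $K$ or $\omega$.
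\end{proposition}

\begin{proof}
By a cube of radius $\varrho$ we mean a ball of radius $\varrho$ in the maximum norm. Put
\[
Z_{K,\delta}(\omega)=\{x\in Q:|f_k^\omega(x)|\le\delta\text{ for }0\le k<K\}.
\]
We claim that there are $k_0$ and $\delta$ such that, for every $\omega$, the set $Z_{k_0,\delta}(\omega)$ is covered by cubes of radii $b^{-n_i}$, with integers $1\le n_i\le k_0$ satisfying $\sum_ib^{-sn_i}\le1$.

Suppose not. For each $n$, choose $\omega^n$ for which this fails with $k_0=n$ and $\delta=1/n$. Along a subsequence, $\omega^n\to\omega$. By Lemma \ref{lem:zero}, the compact set $\bigcap_KZ_{K,0}(\omega)$ is covered by finitely many open cubes of radii $b^{-n_i}$, with $n_i\ge1$ and $\sum_ib^{-sn_i}\le1$. By compactness, these cubes cover $Z_{n,1/n}(\omega^n)$ for all large $n$ in the subsequence. This contradiction proves the claim.

Let $\mathcal N(K)$ be the least number such that every $Z_{K,\delta}(\omega)$ can be covered by that many cubes of radius $b^{-K}$. The substitution $x=y+b^{-n}t$ transforms $(f^\omega_{n+k})_{k\ge0}$ into $(f_k^{\omega'})_{k\ge0}$ for another array $\omega'$. Hence, for $K\ge k_0$, the set $Z_{K,\delta}(\omega)$ is covered by $\sum_i\mathcal N(K-n_i)$ cubes of radius $b^{-K}$. Induction on $K$ gives $\mathcal N(K)\le Cb^{sK}$.

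Finally, fix a set of at most $r$ exceptional indices; there are at most $(K+1)^r$ choices. Starting from $Q$, we refine a cover of the points satisfying $|f_k^\omega|\le\delta$ at all other indices. A run of $n$ consecutive non-exceptional indices multiplies the number of cubes by at most $Cb^{sn}$. An exceptional index multiplies it by at most $\lceil b\rceil^{2q}$. There are at most $r+1$ runs, so we end with $O_r(b^{sK})$ cubes of radius $b^{-K}$.
\end{proof}

\section{The graph with random phases}\label{S:random}

Given $\eta$, let $K\ge0$ be the least integer with $b^K\ge Y$. Write $W_\theta=V+R$, where $V$ consists of the terms of \eqref{E:Wtheta} with $n<K$. Put
\[
I(\xi,\eta)=\int\chi(x)\,e(\xi x+\eta V(x))\,dx.
\]
In this section $\|\cdot\|_{2q}$ is the $L^{2q}$ norm with respect to the phases.

\begin{lemma}\label{lem:moment}
For all integers $q\ge1$ and all $\eps>0$,
\[
\|I(\xi,\eta)\|_{2q}\lesssim Y^{-1/2+\eps}(1+|\xi|/Y)^{-1}.
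\]
\end{lemma}

\begin{proof}
We first prove the bound without its last factor. We may assume that $|\eta|\ge1$ and that $\eps$ is small. Put
\[
f_k(x)=\sum_{j=1}^qe(b^kx_j)-\sum_{j=q+1}^{2q}e(b^kx_j).
\]
Expand $|I|^{2q}$ as an integral over $[0,1]^{2q}$. The phase $\theta_k$ enters only through the factor $e\big(\eta\lambda^k\operatorname{Re}(e(\theta_k)f_k(x))\big)$, whose mean is $J_0(2\pi\eta\lambda^k|f_k(x)|)$. Therefore
\[
\E|I(\xi,\eta)|^{2q}\lesssim\int_{[0,1]^{2q}}\prod_{k<K}\big|J_0\big(2\pi\eta\lambda^k|f_k(x)|\big)\big|\,dx.
\]
The Bessel function satisfies $|J_0(t)|\le\min\{1,C|t|^{-1/2}\}$.

Take $\delta$ from Proposition \ref{prop:sublevel} with $s=(1+\eps)q$. Let $K'=\lfloor(1-\eps)K\rfloor$ and $r=\lceil2q/(\eps H)\rceil$. If $k<K'$, then $|\eta|\lambda^k\gtrsim b^{\eps HK}$. So each $k<K'$ with $|f_k(x)|>\delta$ contributes a factor $O(b^{-\eps HK/2})$. If there are more than $r$ such indices, the integrand is $O(b^{-qK})$. The remaining points $x$ are controlled by Proposition \ref{prop:sublevel}. Hence
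\[
\E|I(\xi,\eta)|^{2q}\lesssim b^{-qK}+(K+1)^rb^{-(1-\eps)qK'}\lesssim Y^{-(1-3\eps)q}.
\]

For $j\ge1$ we have $|\eta V^{(j)}|\lesssim|\eta|\lambda^Kb^{jK}\lesssim Y^j$. Integration by parts therefore gives the deterministic bound $|I(\xi,\eta)|\lesssim(1+|\xi|/Y)^{-m}$ for every $m$. Take the geometric mean of the two bounds with weights $1-1/m$ and $1/m$. Since $m$ and $\eps$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
By Proposition \ref{prop:upper}, only the lower bound remains. Fix $t\in(0,H)$. Expanding the exponential series and multiplying out, we write
\[
e(\eta R(x))=\sum_ja_je(\nu_jx),
\]
where the frequencies $\nu_j$ and the moduli $|a_j|$ are not random. The weight $(1+|\nu|/Y)^t$ is submultiplicative, so
\[
\sum_j|a_j|(1+|\nu_j|/Y)^t\le\exp\Big(2\pi|\eta|\sum_{k\ge K}\lambda^k(1+b^k/Y)^t\Big)\lesssim1.
\]
Let $\mu=\mu_{W_\theta}$. By Minkowski's inequality and Lemma \ref{lem:moment},
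\[
\|\widehat\mu(\xi,\eta)\|_{2q}\le\sum_j|a_j|\,\|I(\xi+\nu_j,\eta)\|_{2q}\lesssim Y^{-1/2+\eps}(1+|\xi|/Y)^{-t}.
\]
Together with \eqref{E:combine}, this gives $\|\widehat\mu(\zeta)\|_{2q}\lesssim(1+|\zeta|)^{-\alpha}$ for all $q$ and all $\alpha<\min\{1/2,H\}$.

The function $\widehat\mu$ is Lipschitz with a deterministic constant, because $W_\theta$ is uniformly bounded. In the annulus $2^j\le|\zeta|\le2^{j+1}$ choose a $2^{-j}$-net with $O(2^{4j})$ points. The probability that $|\widehat\mu|>2^{-j(\alpha-\eps)}$ at some point of the net is $O(2^{(4-2q\eps)j})$. Choose $q>2/\eps$. By the Borel--Cantelli lemma, almost surely $|\widehat\mu(\zeta)|\lesssim|\zeta|^{-\alpha+\eps}$ for $|\zeta|\ge1$. Now let $\alpha\uparrow\min\{1/2,H\}$ and $\eps\downarrow0$ along sequences.
\end{proof}

\section{The graph of the Weierstrass function}\label{S:det}

From now on we work under the assumptions of Theorem \ref{th:main}. Then $W$ is a function on $\T=\R/\Z$. For $l\in\Z$ and $\eta\in\R$, put
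\[
c_l(\eta)=\int_0^1e(lx+\eta W(x))\,dx.
\]

\begin{theorem}\label{th:key}
Let $\sigma=\frac{2-H}{2+H}$. For every $\eps>0$,
\[
|c_l(\eta)|\lesssim Y^{-\sigma/2+\eps}\,(1+|l|/Y)^{-H}
\]
uniformly in $l\in\Z$ and $\eta\in\R$.
\end{theorem}

The proof is given in Section \ref{S:proof}. We first deduce the remaining results of the introduction.

\begin{proof}[Proof of Theorem \ref{th:main} assuming Theorem \ref{th:key}]
Let $0<\alpha<\min\{\sigma/2,H\}$. By Theorem \ref{th:key} and \eqref{E:combine}, $|c_l(\eta)|\lesssim(1+|l|+|\eta|)^{-\alpha}$. Expanding $\chi(x)e(\xi x)$ in a Fourier series on $[0,1]$ gives
\[
|\widehat{\mu_W}(\xi,\eta)|\le\sum_{l\in\Z}|\widehat\chi(l-\xi)|\,|c_l(\eta)|\lesssim(1+|\xi|+|\eta|)^{-\alpha},
\]
because $\widehat\chi$ decays rapidly. Hence $\Fdim\G(W)\ge\min\{\sigma,2H\}$. The upper bound is Proposition \ref{prop:upper}. Finally, $2H\le\sigma$ is equivalent to $2H^2+5H-2\le0$, that is, to $H\le H_0$.
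\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vdc} assuming Theorem \ref{th:key}]
The Fourier coefficients of the indicator of $J$ are $O((1+|l|)^{-1})$. By Parseval's identity,
\[
\Big|\int_Je(\eta W)\Big|\lesssim\sum_l\frac{|c_l(\eta)|}{1+|l|}\lesssim Y^{-\sigma/2+\eps}\log(2+Y).
\]
It remains to substitute $Y=(1+|\eta|)^{1/H}$.
\end{proof}

\section{Entropy preparations}\label{S:ent}

\subsection{Slopes and curvatures}
Let $\A=\{0,\dots,b-1\}$. For a finite or infinite word $w=w_1w_2\cdots$ over $\A$, let $w|n$ denote its first $n$ letters. For $x\in\R$, put
\[
[w]_m=w_1+w_2b+\dots+w_mb^{m-1},\qquad x_m(w)=\frac{x+[w]_m}{b^m}.
\]
Thus $x_m(w)=(x_{m-1}(w)+w_m)/b$, where $x_0(w)=x$. For $u\in\A^n$, iterating the identity $W(x)=\phi(x)+\lambda W(bx)$ gives
\begin{equation}\label{E:self}
W(x_n(u))=\lambda^n\big(\Phi_u(x)+W(x)\big),\qquad\Phi_u(x)=\sum_{m=1}^n\lambda^{-m}\phi(x_m(u)).
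\end{equation}

For $d\in\{1,2\}$, let $\kappa_d=b^{H-d}<1$ and
\[
T^d_w(x)=\sum_{m=1}^{|w|}\kappa_d^m\,\phi^{(d)}(x_m(w)).
\]
For finite words, $T^1_u=\Phi_u'$ and $T^2_u=\Phi_u''$. Each $T_w^d$ is real analytic on $\R$, since the series converges uniformly in a complex strip. For every $j\ge0$, uniformly in $w$ and $n\le|w|$,
\begin{equation}\label{E:tail}
\|(T^d_w)^{(j)}\|_\infty\lesssim1,\qquad\|(T^d_w-T^d_{w|n})^{(j)}\|_\infty\lesssim\kappa_d^n.
\end{equation}
The aim of this section is to bound
\[
M_d(n,A)=\sup_{x,y\in\R}\#\{u\in\A^n:|T^d_u(x)-y|\le A\kappa_d^n\}.
\]

\begin{proposition}\label{prop:count}
For all $A>0$ and $\eps>0$,
\[
M_1(n,A)\lesssim b^{(H+\eps)n},\qquad M_2(n,A)\lesssim b^{\eps n}.
\]
\end{proposition}

Both exponents are optimal, the first by the pigeonhole principle. For the rest of the section we fix $d$ and write $T_w=T_w^d$ and $\kappa=\kappa_d$. The following separation property is essentially condition (H) of \cite{RS}. We include a direct proof.

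\begin{lemma}\label{lem:sep}
If $w\ne w'$ are infinite words, then $T_w-T_{w'}$ is not identically zero.
\end{lemma}

\begin{proof}
Expanding $\phi^{(d)}$ in its Fourier series writes $T_w$ as an absolutely convergent sum of exponentials $e(\nu x)$. The coefficients of such a sum are determined by the function. With $p_0$ and $C_0$ as in Lemma \ref{lem:p0} and $m\ge1$, the total coefficient of $e(p_0x/b^m)$ is
\[
\sum_{i\ge0}\kappa^{m+i}(2\pi\mathrm{i}\,p_0b^i)^d\,\widehat\phi(p_0b^i)\,e\Big(\frac{p_0[w]_{m+i}}{b^m}\Big)
=\kappa^m(2\pi\mathrm{i}\,p_0)^d\,C_0\,e\Big(\frac{p_0[w]_m}{b^m}\Big).
\]
So if $T_w=T_{w'}$, then $b^m$ divides $p_0([w]_m-[w']_m)$ for every $m$. Since $\gcd(p_0,b^m)$ divides $b^{|p_0|}$, taking $m=j+|p_0|$ gives $[w]_j\equiv[w']_j\pmod{b^j}$ for every $j$. Hence $w=w'$.
\end{proof}

\subsection{An entropy inequality}
Let $S$ be the left shift on $\Omega=\A^\Z$. For $\omega\in\Omega$, put
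\[
\omega^+=(\omega_1,\omega_2,\dots),\qquad x(\omega)=\sum_{i\ge1}\omega_ib^{-i},\qquad w(\omega)=\omega_0\omega_{-1}\omega_{-2}\cdots.
\]
The function $T(\omega)=T_{w(\omega)}(x(\omega))$ is continuous on $\Omega$. Writing $w=w(\omega)$ and $x=x(\omega)$, we have $x(S^{-m}\omega)=x_m(w)$ and
\begin{equation}\label{E:cocycle}
T(\omega)=T_{w|m}(x)+\kappa^m\,T(S^{-m}\omega).
\end{equation}

We write $\Ent$ for Shannon entropy, and all logarithms in this section are to base $b$. For an $S$-invariant probability measure $P$, put
\[
h(P)=\Ent_P(\omega_0\mid\omega^+),\qquad\beta(P)=\Ent_P(\omega_0\mid\omega^+,T).
\]
Then $h(P)$ is the entropy of $P$ and $0\le\beta(P)\le h(P)\le1$. A block of $n$ consecutive digits has entropy $h(P)n+o(n)$.

\begin{lemma}\label{lem:entropy}
If $P$ is ergodic and $\beta(P)>0$, then $\beta(P)\le(1+H-d)\,h(P)$.
\end{lemma}

\begin{proof}
Write $h=h(P)$ and $\beta=\beta(P)$. By \eqref{E:cocycle}, the triple $(\omega^+,T,w|m)$ generates the same $\sigma$-algebra as $((S^{-m}\omega)^+,T\circ S^{-m})$. Let $p(\omega)$ be the conditional probability of the observed digit $\omega_0$ given $(\omega^+,T)$. By invariance, the conditional probability of the observed word $w|n$ given $(\omega^+,T)$ is $\prod_{m<n}p(S^{-m}\omega)$. Hence
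\begin{equation}\label{E:nbeta}
\Ent(w|n\mid\omega^+,T)=n\beta.
\end{equation}
Since $\beta>0$, the ergodic theorem shows that this product tends to $0$ almost surely. So the conditional law of $w$ given $(\omega^+,T)$ has no atoms.

Let $\omega'$ be a conditionally independent copy of $\omega$ given $(\omega^+,T)$, and let $w'=w(\omega')$. Almost surely $x(\omega')=x$ and $w'\ne w$, and $x$ is a zero of $F=T_w-T_{w'}$. By Lemma \ref{lem:sep} and analyticity, this zero has a finite order $k\ge1$.

Put $u=w|n$, $u'=w'|n$ and $\tau=d-H$, so that $\kappa=b^{-\tau}$. Let $X_n=(\omega_1,\dots,\omega_{\lfloor\tau n\rfloor})$. We claim that
\begin{equation}\label{E:determined}
\Ent(X_n\mid u,u')=o(n).
\end{equation}
Let $E_K$ be the event that $k\le K$ and $|F^{(k)}(x)|\ge1/K$. Its probability tends to $1$ as $K\to\infty$. On $E_K$, put $f=(T_u-T_{u'})^{(k-1)}$. By \eqref{E:tail}, there is a constant $C_K$ such that, for all $n$ large in terms of $K$,
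\[
|f(x)|\le C_K\kappa^n,\qquad|f'(x)|\ge\frac1{2K},\qquad\|f''\|_\infty\le C_K.
\]
Divide $[0,1]$ into $O_K(1)$ intervals of length at most $1/(4KC_K)$. If one of them contains a point satisfying the first two inequalities, then $|f'|\ge1/(4K)$ on all of it. The points of that interval satisfying the first inequality then lie in an interval of length $8KC_K\kappa^n$. Given $(u,u')$, there are at most $K$ possibilities for $f$. Hence, on $E_K$, the word $X_n$ takes only $O_K(1)$ values once $(u,u')$ is given. Therefore
\[
\Ent(X_n\mid u,u')\le O_K(1)+\mathbb P(E_K^c)\,\tau n,
\]
and \eqref{E:determined} follows.

We now estimate $\Ent(X_n,u,u')$ in two ways. Both $u$ and $u'$ have the law of a block of $n$ digits, so \eqref{E:determined} gives
\[
\Ent(X_n,u,u')\le2hn+o(n).
\]
On the other hand, the chain rule, conditional independence and \eqref{E:nbeta} give
\[
\Ent(X_n,u,u')\ge\Ent(X_n)+\Ent(u\mid\omega^+)+\Ent(u'\mid\omega)=\tau hn+hn+\beta n+o(n).
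\]
Thus $\beta\le(1-\tau)h$.
\end{proof}

\subsection{From entropy to counting}

\begin{proof}[Proof of Proposition \ref{prop:count}]
We may enlarge $A$ so that $A\ge\|\phi^{(d)}\|_\infty\kappa/(1-\kappa)$. Suppose that
\[
\beta_0=\limsup_{n\to\infty}\frac1n\log M_d(n,A)>0.
\]
We will find an ergodic $P$ with $\beta(P)\ge\beta_0$. Lemma \ref{lem:entropy} then gives $\beta_0\le H$ if $d=1$, and a contradiction if $d=2$, which proves the proposition. The construction follows the usual proof of the variational principle \cite{Wal}.

Replacing $x$ by $x+1$ permutes the values $T_u(x)$, $u\in\A^n$. So we can choose $x^n\in[0,1)$ and $y^n\in\R$ such that
\[
U_n=\{u\in\A^n:|T_u(x^n)-y^n|\le A\kappa^n\}
\]
has $M_d(n,A)$ elements. Fix a base $b$ expansion of $x^n$. To $u\in\A^n$ associate the point $\omega^u\in\Omega$ whose positive coordinates are the digits of $x^n$ and for which $w(\omega^u)=u000\cdots$. Let
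\[
Q_n=\frac1{n\,\#U_n}\sum_{u\in U_n}\sum_{m=0}^{n-1}\delta_{S^{-m}\omega^u}.
\]
Along a subsequence realizing $\beta_0$, these measures converge weakly to an invariant probability measure $Q_\infty$.

Let $g(j,\omega^+,t)$ be a positive continuous function on $\A\times\A^{\N}\times\R$ with $\sum_jg(j,\omega^+,t)=1$. For $u\in\A^n$, put $y_m(u)=\kappa^{-m}(y^n-T_{u|m}(x^n))$. Both $y_m(u)$ and $(S^{-m}\omega^u)^+$ depend only on $u|m$. Hence
\[
\pi(u)=\prod_{m=0}^{n-1}g\big(u_{m+1},(S^{-m}\omega^u)^+,y_m(u)\big)
\]
is a probability vector on $\A^n$. By Jensen's inequality,
\[
\log\#U_n\le-\frac1{\#U_n}\sum_{u\in U_n}\log\pi(u).
\]
For $u\in U_n$, \eqref{E:cocycle} gives $|y_m(u)-T(S^{-m}\omega^u)|\le2A\kappa^{n-m}$. Since $\log g$ is uniformly continuous on bounded sets, it follows that
\[
\frac1n\log\#U_n\le-\int\log g(\omega_0,\omega^+,T)\,dQ_n+o(1).
\]
Letting $n\to\infty$ along the subsequence, we get
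\[
\beta_0\le-\int\log g(\omega_0,\omega^+,T)\,dQ_\infty.
\]
The infimum of the right side over all such $g$ is $\beta(Q_\infty)$. To see this, approximate the conditional law of $\omega_0$ given $(\omega^+,T)$ by continuous probability vectors, and mix with a small multiple of the uniform vector. Thus $\beta(Q_\infty)\ge\beta_0$.

By the ergodic theorem, the ergodic component of $\omega$ is almost surely determined by $\omega^+$. Hence $\beta(Q_\infty)$ is the average of $\beta(P)$ over the ergodic components $P$ of $Q_\infty$. One of them satisfies $\beta(P)\ge\beta_0$.
\end{proof}

\section{Transfer operator estimates}\label{S:op}

For $\eta>0$ and $m\ge0$, define an operator on $C^\infty(\T)$ by
\[
\mathcal L^m_\eta f(x)=b^{-m}\sum_{u\in\A^m}e\big(\eta\lambda^m\Phi_u(x)\big)\,f(x_m(u)).
\]
The definition gives $\mathcal L_\eta^{m+m'}=\mathcal L^{m'}_{\eta\lambda^m}\mathcal L^m_\eta$. By \eqref{E:self} and a change of variables,
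\begin{equation}\label{E:dual}
\int_0^1f\,e(\eta W)\,dx=\int_0^1(\mathcal L^m_\eta f)\,e(\eta\lambda^mW)\,dx.
\end{equation}
Let $D=(2\pi i)^{-1}\,d/dx$, and let $\|\cdot\|_2$ now denote the norm of $L^2([0,1])$. For $c\in\R$, put
\[
N_{\eta,c}(f)^2=\|f\|_2^2+\eta^{-2}\|(D-c)f\|_2^2.
\]
This norm is adapted to functions whose frequencies lie within $O(\eta)$ of $c$.

\subsection{The first steps}
Fix $l\in\Z$ and $\eta>0$, and write
\[
\eta_k=\eta\lambda^k,\qquad A_k=\mathcal L^k_\eta\big(e(l\,\cdot)\big).
\]

\begin{proposition}\label{prop:first}
Let $\eps\in(0,1/2)$. If $\eta_k\ge b^{2k}$, then
\[
N_{\eta_k,\,l/b^k}(A_k)^2\lesssim b^{-(1-2\eps)k},
\]
with a constant independent of $l$, $\eta$ and $k$.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_2$. By \eqref{E:tail}, there is $K_0$ such that $\|\Phi_v'''\|_\infty\le K_0$ for all finite words $v$, and $\|\Phi''_u-\Phi''_v\|_\infty\le K_0\kappa^{|v|}$ whenever $u$ extends $v$. By Proposition \ref{prop:count}, we can fix $m$ with $M_2(m,4K_0+1)\le b^{\eps m}$.

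For $j\ge m$ we have $A_j=b^{-m}\sum_{v\in\A^m}B_v$, where
\[
B_v(x)=e(\eta_j\Phi_v(x))\,A_{j-m}(x_m(v))=b^{m-j}\sum_{u\in\A^j,\ u|m=v}e\big(\eta_j\Phi_u(x)+lx_j(u)\big).
\]
Divide $[0,1]$ into $O(\kappa^{-m})$ intervals $J$ of length at most $\kappa^m$, and pick $x_J\in J$. Call $v,v'\in\A^m$ \emph{close on $J$} if
\[
|\Phi_v''(x_J)-\Phi_{v'}''(x_J)|\le(4K_0+1)\kappa^m.
\]
Each word is close to at most $b^{\eps m}$ words. So the close pairs satisfy
\[
\sum_{v,v'\text{ close}}\int_J|B_vB_{v'}|\le b^{\eps m}\sum_v\int_J|B_v|^2.
\]
If $v,v'$ are not close, then $|\Phi''_u-\Phi''_{u'}|\ge\kappa^m$ on $J$ for all extensions $u$ of $v$ and $u'$ of $v'$. The terms $lx_j(u)$ are linear in $x$. Van der Corput's second derivative test \cite[Chapter VIII]{Ste} therefore gives
\[
\Big|\int_JB_v\overline{B_{v'}}\Big|\lesssim(\eta_j\kappa^m)^{-1/2}.
\]
Since $\sum_v\|B_v\|_2^2=b^m\|A_{j-m}\|_2^2$, summing over $J$ yields
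\[
\|A_j\|_2^2\le b^{-(1-\eps)m}\|A_{j-m}\|_2^2+C_m\eta_j^{-1/2}.
\]
We iterate this from $j=k$ downwards, using $\eta_j\ge\eta_k$ for $j\le k$ and the bound $|A_j|\le1$. The result is
\[
\|A_k\|_2^2\lesssim b^{-(1-\eps)k}+\eta_k^{-1/2}\lesssim b^{-(1-\eps)k}.
\]

It remains to bound the derivative. Put $c=l/b^k$. The function $e(-cx)A_k(x)$ is an average of the functions $e(\eta_k\Phi_u(x))$, multiplied by constants of modulus $1$. Since $\eta_k\ge1$, \eqref{E:tail} gives $\|(D-c)^rA_k\|_2\lesssim\eta_k^r$ for every $r\ge1$. By Parseval's identity and H\"older's inequality,
\[
\|(D-c)A_k\|_2\le\|A_k\|_2^{1-1/r}\,\|(D-c)^rA_k\|_2^{1/r}\lesssim\eta_k\|A_k\|_2^{1-1/r}.
\]
Taking $r\ge1/\eps$ completes the proof.
\end{proof}

\subsection{The remaining steps}
The next estimate gains less per step, but it holds for all functions and can be iterated.

\begin{proposition}\label{prop:second}
For every $\eps>0$ there are $m\ge1$ and $\eta_*\ge1$ such that
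\[
N_{\eta\lambda^m,\,c/b^m}(\mathcal L^m_\eta f)^2\le b^{-(1-H-\eps)m}\,N_{\eta,c}(f)^2
\]
for all $\eta\ge\eta_*$, $c\in\R$ and $f\in C^\infty(\T)$.
\end{proposition}

\begin{proof}
The implicit constants in this proof do not depend on $m$. Put
\[
\eta'=\eta\lambda^m,\qquad\delta=\kappa_1^m=b^{-(1-H)m},\qquad N=N_{\eta,c}(f).
\]
Then $\eta'\delta=\eta b^{-m}$. We take $\eta_*=\lambda^{-m}\delta^{-3}$, so that $\eta'\ge\delta^{-3}$. For $u\in\A^m$, define
\[
f_u(x)=e(-cx/b^m)\,f(x_m(u)),\qquad F_u(x)=\big(|f|^2+\eta^{-2}|(D-c)f|^2\big)^{1/2}(x_m(u)).
\]
The function $\sum_uF_u^2$ is $1$-periodic, and
\begin{equation}\label{E:Fu}
|f_u|\le F_u,\qquad|Df_u|\le\eta'\delta F_u,\qquad\sum_u\int_0^1F_u^2=b^mN^2.
\end{equation}
Moreover,
\begin{align*}
e(-cx/b^m)\,\mathcal L_\eta^mf&=b^{-m}\sum_ue(\eta'\Phi_u)f_u,\\
\frac{e(-cx/b^m)}{\eta'}\Big(D-\frac c{b^m}\Big)\mathcal L^m_\eta f&=b^{-m}\sum_u\Phi_u'\,e(\eta'\Phi_u)f_u+\frac{b^{-m}}{\eta'}\sum_ue(\eta'\Phi_u)Df_u.
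\end{align*}
By \eqref{E:Fu} and the Cauchy--Schwarz inequality, the last term has $L^2$ norm at most $\delta N$. The other two sums have the form
\[
\Sigma=b^{-m}\sum_ua_u\,e(\eta'\Phi_u)f_u,
\]
with $a_u$ real-valued and $|a_u|+|a_u'|\lesssim1$.

Fix $\psi\in C_c^\infty((-1,2))$ with $\psi\ge0$ and $\psi=1$ on $[0,1]$. Then $\|\Sigma\|_2^2\le b^{-2m}\sum_{u,v}|E_{uv}|$, where
\[
E_{uv}=\int\psi\,a_ua_v\,f_u\overline{f_v}\;e(\eta'\Psi)\,dx,\qquad\Psi=\Phi_u-\Phi_v.
\]
Write $\Delta=\Psi'$, and note that $|\Delta|+|\Delta'|\lesssim1$. We insert the identity
\[
e(\eta'\Psi)=\frac{\delta^2}{\delta^2+\Delta^2}\,e(\eta'\Psi)+\frac1{\eta'}\,\frac{\Delta}{\delta^2+\Delta^2}\,D\big(e(\eta'\Psi)\big)
\]
and integrate the second term by parts. Both $\Delta/(\delta^2+\Delta^2)$ and its derivative are $O(\delta^{-2})$. Using \eqref{E:Fu} and $\eta'\ge\delta^{-3}$, we obtain
\[
|E_{uv}|\lesssim\int_{-1}^2\Big(\frac{\delta^2+\delta|\Delta|}{\delta^2+\Delta^2}+\frac1{\eta'\delta^2}\Big)F_uF_v\,dx
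\lesssim\int_{-1}^2\frac{\delta}{\delta+|\Phi_u'-\Phi_v'|}\,(F_u^2+F_v^2)\,dx.
\]

For fixed $x$, the numbers $\Phi_v'(x)$ lie in a bounded interval, and any interval of length $\delta$ contains at most $M_1(m,1)$ of them. Hence, for each $u$,
\[
\sum_v\frac\delta{\delta+|\Phi'_u(x)-\Phi'_v(x)|}\lesssim m\,M_1(m,1).
\]
By \eqref{E:Fu} and Proposition \ref{prop:count},
\[
\|\Sigma\|_2^2\lesssim m\,M_1(m,1)\,b^{-m}N^2\lesssim m\,b^{-(1-H-\eps/2)m}N^2.
\]
Since $\delta^2\le b^{-(1-H)m}$, the same bound holds for $N_{\eta',c/b^m}(\mathcal L^m_\eta f)^2$. The proposition follows on taking $m$ large.
\end{proof}

\section{Proof of Theorem \ref{th:key}}\label{S:proof}

If $\eta$ lies in a bounded set, then $e(\eta W)$ has bounded $H$-H\"older norm on $\T$, and therefore
\begin{equation}\label{E:holder}
|c_j(\eta)|\lesssim(1+|j|)^{-H},\qquad j\in\Z.
\end{equation}
This proves the theorem for bounded $\eta$. Since $c_l(-\eta)=\overline{c_{-l}(\eta)}$, we may assume that $\eta$ is large and positive. We may also assume that $\eps$ is small.

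Define the real number $n$ by $\eta=b^{Hn}$. Then $b^n$ is comparable to $Y$, and $\eta_j=b^{H(n-j)}$. Put
\[
k=\Big\lfloor\frac{Hn}{2+H}\Big\rfloor.
\]
Then $H(n-k)\ge2k$, so Proposition \ref{prop:first} gives
\[
N_{\eta_k,\,l/b^k}(A_k)^2\lesssim b^{-(1-2\eps)k}.
\]

Let $m$ and $\eta_*$ be as in Proposition \ref{prop:second}. As $\eta$ is large, $\eta_k\ge\eta_*$. Let $t$ be the first of the numbers $k+m,k+2m,\dots$ for which $\eta_t<\eta_*$. Then $\lambda^m\eta_*\le\eta_t<\eta_*$, so $t=n+O(1)$. We apply Proposition \ref{prop:second} $(t-k)/m$ times, using $A_{j+m}=\mathcal L^m_{\eta_j}A_j$. With $c=l/b^t$, this gives
\[
N_{\eta_t,c}(A_t)^2\lesssim b^{-(1-2\eps)k-(1-H-\eps)(n-k)}\lesssim Y^{-\sigma+2\eps},
\]
because
\[
k+(1-H)(n-k)=\frac{H+2(1-H)}{2+H}\,n+O(1)=\sigma n+O(1).
\]
As $\eta_t$ is bounded, Parseval's identity turns this into
\begin{equation}\label{E:At}
\sum_{j\in\Z}(1+|j-c|)^2\,|\widehat{A_t}(j)|^2\lesssim Y^{-\sigma+2\eps}.
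\end{equation}

By \eqref{E:dual},
\[
c_l(\eta)=\int_0^1A_t\,e(\eta_tW)\,dx=\sum_{j\in\Z}\widehat{A_t}(j)\,c_j(\eta_t).
\]
The Cauchy--Schwarz inequality, \eqref{E:holder} and \eqref{E:At} give
\[
|c_l(\eta)|^2\lesssim Y^{-\sigma+2\eps}\sum_{j\in\Z}(1+|j-c|)^{-2}(1+|j|)^{-2H}.
\]
The terms with $|j|\ge|c|/2$ contribute $O((1+|c|)^{-2H})$ to the sum. So do the terms with $|j|<|c|/2$, since their total is at most a constant times
\[
(1+|c|)^{-2}\sum_{|j|<|c|/2}(1+|j|)^{-2H}
\]
and $H<1$. Finally, $|c|$ is comparable to $|l|/Y$. Hence
\[
|c_l(\eta)|\lesssim Y^{-\sigma/2+\eps}(1+|l|/Y)^{-H}.
\]
This proves Theorem \ref{th:key}, and with it Theorem \ref{th:main} and Corollary \ref{cor:vdc}. \qed

\begin{thebibliography}{LPTX}

\bibitem[BBR]{BBR} K. Bara\'nski, B. B\'ar\'any and J. Romanowska, \emph{On the dimension of the graph of the classical Weierstrass function}, Adv. Math. 265 (2014).

\bibitem[BD]{BD} J. Bourgain and S. Dyatlov, \emph{Fourier dimension and spectral gaps for hyperbolic surfaces}, Geom. Funct. Anal. 27 (2017).

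\bibitem[CG]{CG} R. Catellier and M. Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016).

\bibitem[Fau]{Fau} F. Faure, \emph{Semiclassical origin of the spectral gap for transfer operators of a partially expanding map}, Nonlinearity 24 (2011).

\bibitem[Fra]{Fra} J. M. Fraser, \emph{Quantitative flatness and obstructions in Fourier analysis}, arXiv:2606.13170.

\bibitem[FOS]{FOS} J. M. Fraser, T. Orponen and T. Sahlsten, \emph{On Fourier analytic properties of graphs}, Int. Math. Res. Not. (2014), no. 10, 2730--2745.

\bibitem[FS]{FS} J. M. Fraser and T. Sahlsten, \emph{On the Fourier analytic structure of the Brownian graph}, Anal. PDE 11 (2018).

\bibitem[Fur]{Fur} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008).

\bibitem[GG]{GG} L. Galeati and M. Gubinelli, \emph{Prevalence of $\rho$-irregularity and related properties}, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024).

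\bibitem[Hun]{Hun} B. R. Hunt, \emph{The Hausdorff dimension of graphs of Weierstrass functions}, Proc. Amer. Math. Soc. 126 (1998).

\bibitem[JS]{JS} T. Jordan and T. Sahlsten, \emph{Fourier transforms of Gibbs measures for the Gauss map}, Math. Ann. 364 (2016).

\bibitem[Kah]{Kah} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem[Kau]{Kau} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968).

\bibitem[LL]{LL} C.-K. Lai and C. Y. Lee, \emph{Fourier dimension of the graph of fractional Brownian motion with $H\ge1/2$}, arXiv:2502.09032.

\bibitem[Lec]{Lec} G. Leclerc, \emph{On oscillatory integrals with H\"older phases}, preprint, 2022.

\bibitem[LR]{LR} G. Leclerc and H. Ren, \emph{Fourier decay of SRB measures for skew products}, arXiv:2609.17743.

\bibitem[Led]{Led} F. Ledrappier, \emph{On the dimension of some graphs}, Contemp. Math. 135 (1992).

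\bibitem[LT]{LT} C. Y. Lee and S. Tindel, \emph{On the Fourier dimension of fractional Brownian graphs}, arXiv:2510.09818.

\bibitem[LPTX]{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, \emph{Dimensions of surface repellers and attractors of non-linear planar IFSs}, arXiv:2608.30744.

\bibitem[Ren]{Ren} H. Ren, \emph{A dichotomy for the dimension of SRB measure}, Adv. Math. (2024).

\bibitem[RS]{RS} H. Ren and W. Shen, \emph{A dichotomy for the Weierstrass-type functions}, Invent. Math. 226 (2021).

\bibitem[She]{She} W. Shen, \emph{Hausdorff dimension of the graphs of the classical Weierstrass functions}, Math. Z. 289 (2018).

\bibitem[Ste]{Ste} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem[Tsu1]{Tsu1} M. Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity 14 (2001).

\bibitem[Tsu2]{Tsu2} M. Tsujii, \emph{Decay of correlations in suspension semi-flows of angle-multiplying maps}, Ergodic Theory Dynam. Systems 28 (2008).

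\bibitem[Wal]{Wal} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
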